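\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Moment and Tolerance Thresholds for Stationary Solutions of\\ Composite Difference-max Empirical Risk Minimization}
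\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Qi, Cui, Liu and Pang proved that the composite $\eps$-strong d-stationary points of a difference-max empirical risk approach the d-stationary points of the population risk, provided that $\eps>0$ is fixed and the model is uniformly Lipschitz and has Lipschitz gradients on its pieces. We strengthen this theorem in three ways. (a) Consistency holds under a single first-moment condition, which cannot be weakened. (b) Under an error bound and a second-moment condition, we find the exact worst-case convergence rate for a tolerance $\eps_N$ that varies with the sample size $N$. For uniformly Lipschitz models with finitely many population stationary points, the rate $N^{-1/2}$ is guaranteed if and only if $\liminf N\eps_N>0$. (c) For piecewise affine models under a margin condition, strict saddle points are guaranteed not to be limits if and only if $N\eps_N/\log N\to\infty$. Without the margin condition the threshold is $N^{-1/2}$. No convexity of the loss in the parameter, Clarke regularity or definability is assumed. As an application, we obtain root-$N$ consistency in noisy amplitude-based phase retrieval with unbounded Gaussian measurements and a tolerance of order $(\log N)/N$.
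\end{abstract}

\begin{center}
\parbox{0.95\hsize}{{\bf KEY WORDS:} Directional stationarity; Sample average approximation; Consistency; Convergence rates; Strict saddle points; Phase retrieval.}
\end{center}

\section{Introduction}

Let $\omega^1,\omega^2,\ldots$ be independent copies of a random element $\omega$, and let $X\subset\R^p$ be a compact convex set of diameter $D>0$. Write $P\varphi=\E\varphi(\omega)$ and $P_N\varphi=N^{-1}\sum_{n\le N}\varphi(\omega^n)$. We compare the population and empirical problems
\[
\operatorname*{minimize}_{x\in X}\ \cM(x)\triangleq P\cL(x;\cdot),
\qquad
\operatorname*{minimize}_{x\in X}\ \cM_N(x)\triangleq P_N\cL(x;\cdot)
\]
for the composite difference-max loss
\begin{equation}\label{eq:loss}
\cL(x;\omega)=h(m(x;\omega);\omega),\qquad m=f-g,\qquad f=\max_{j\le k_f}f_j,\qquad g=\max_{j\le k_g}g_j .
\end{equation}
Here $h(\cdot;\omega)$ is convex on $\R$, and the \emph{pieces} $f_j(\cdot;\omega)$ and $g_j(\cdot;\omega)$ are convex and differentiable on $\R^p$. Piecewise affine regression, shallow ReLU networks and amplitude-based phase retrieval have this form \cite{CPS,QCLP}. Algorithms for such problems return stationary points, so it is the statistical behavior of these points that matters.

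For smooth losses, this behavior is governed by uniform convergence of gradients and Hessians \cite{MBM}. For Clarke regular losses there are consistency theorems \cite{SX}, graphical rates of order $N^{-1/4}$ under weak convexity \cite{DD}, and rates close to $N^{-1/2}$ for convex-composite losses under a Vapnik--Chervonenkis (VC) condition \cite{Ruan}. The loss \eqref{eq:loss} is usually not Clarke regular. Tian and Royset \cite{TR1} showed that its empirical d(irectional)-stationary points can be inconsistent. In \cite{TR2} they proved consistency of limiting and Clarke stationary points under separability or definability assumptions. For general Lipschitz losses, Goldstein stationarity passes from the sample to the population \cite{KLT}. These three notions are weaker than d-stationarity. At second order, Wang, D\'iaz and Jiang \cite{WDJ} found empirical local minimizers that accumulate at strict saddle points of the population risk.

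The closest work is that of Qi, Cui, Liu and Pang \cite{QCLP}. Building on \cite{PRA,LZS,CPS}, they test stationarity against all pieces that are within $\eps$ of being maximal. Their main result \cite[Theorem 5.6]{QCLP} says that, for fixed $\eps>0$, the resulting \emph{composite $\eps$-strong d-stationary points} approach the set of population d-stationary points almost surely. It assumes a deterministic bound on the Lipschitz constants of the pieces, Lipschitz gradients, a globally Lipschitz $h$, and square integrable moduli. They verify a root-$N$ rate for affine pieces and fixed $\eps$. They leave open the case of unbounded randomness and the rate for general smooth pieces \cite[Sections 8 and 9]{QCLP}. The size of $\eps$ is a further issue, since the test prescribes one convex program for each tuple of nearly maximal pieces. For fixed $\eps$ there are typically exponentially many such tuples.

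We settle the first two questions and determine how small the tolerance may be. Our contributions are as follows.

\begin{itemize}
\item The consistency theorem holds under one first-moment condition, with a stronger conclusion (Theorem~\ref{th:main}). Neither the moment condition nor the requirement $\liminf\eps_N>0$ can be relaxed over the whole class (Proposition~\ref{pr:sharp}).

\item Under an error bound we obtain rates for general smooth pieces (Theorem~\ref{th:rate}). For uniformly Lipschitz pieces, the distance to the population stationary set is of order at most
\[
\sqrt{\frac{\log(N+1/\eps_N)}{N}}\quad\text{in general},\qquad
\sqrt{\frac{\log(e+1/(N\eps_N))}{N}}\quad\text{if that set is finite}.
\]
Both rates are optimal, including the logarithms (Theorem~\ref{th:ratelow}).

\item For affine pieces, the threshold tolerance for excluding strict saddle points is $(\log N)/N$ under a margin condition and $N^{-1/2}$ without it (Theorems~\ref{th:saddle} and \ref{th:saddlelow}). At the first scale, only polynomially many tuples are typically tested.

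\item The phase retrieval theorem \cite[Theorem 8.5]{QCLP} holds with unnormalized Gaussian measurements, without a constraint, and with $\eps_N$ of order $(\log N)/N$ (Theorem~\ref{th:phase}).
\end{itemize}

Several ingredients come from earlier work. VC arguments for difference quotients appear in \cite{TR2}, and bumps carrying independent random bits appear in \cite{TR1}. Lemma~\ref{lm:slope} is an Ekeland-type argument \cite{Ek}, and the peeling in Theorem~\ref{th:rate} is standard \cite{VW}. The example in Theorem~\ref{th:saddlelow}(b) adapts one in \cite{WDJ}.

\section{Problem Structure and Concepts of Stationarity}

All data are measurable in $\omega$, which we usually suppress. Probabilities of possibly nonmeasurable events are outer probabilities. The symbol $\B(x,t)$ denotes a closed Euclidean ball, and $C$ denotes constants that depend only on the problem.

Fix a decomposition $h=h^\uparrow+h^\downarrow$ into a nondecreasing and a nonincreasing convex function. For $\eps\in[0,\infty]$ put
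\[
\cA_{g;\eps}(x)\triangleq\{j: g_j(x)\ge g(x)-\eps\},\qquad
g^\eps_x(y)\triangleq\max_{j\in\cA_{g;\eps}(x)}\big[g_j(x)+\nabla g_j(x)^\top(y-x)\big].
\]
The pieces in $\cA_{g;\eps}(x)$ are called $\eps$-active. Define $\cA_{f;\eps}$ and $f_x^\eps$ in the same way, and let
\[
r_\eps(y,x)\triangleq h^\uparrow\big(f(y)-g_x^\eps(y)\big)+h^\downarrow\big(f_x^\eps(y)-g(y)\big),
\qquad R_\eps\triangleq Pr_\eps,\qquad R_{N;\eps}\triangleq P_Nr_\eps .
\]
The composite $\eps$-strong d-stationary points of \cite[Definition 4.4]{QCLP} form the set
\[
\cS_N(\eps)\triangleq\{x\in X:\ \cM_N(x)\le R_{N;\eps}(y,x)\ \text{ for all }y\in X\}.
\]
The set $\cS_N(0)$ consists of the empirical d-stationary points \cite[Lemma 4.3]{QCLP}. We write $\cS(\eps)$ for the analogous set defined with $\cM$ and $R_\eps$.

Let $K(\omega)$ be the largest norm on $X$ of the gradient of a piece. Let $H(\omega)$ be the sum of the Lipschitz constants of $h^\uparrow$ and $h^\downarrow$ on the interval $\cI(\omega)\triangleq m(X;\omega)+[-2KD,2KD]$. Except in Proposition~\ref{pr:sharp}(a), we assume the following throughout.

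\begin{assumption}\label{as:one}
$\E|\cL(x^0;\omega)|<\infty$ for some $x^0\in X$, and $\E[HK]<\infty$.
\end{assumption}

The hypotheses of \cite[Theorem 5.6]{QCLP} imply this assumption. In least squares piecewise affine regression with covariate $\xi$ and response $z$, it holds as soon as $\E[z^2+\|\xi\|^2]<\infty$.

Let $\mu(t;\omega)$ be the maximum of the moduli of continuity on $X$ of the gradients of the pieces. Differentiable convex functions are $C^1$, so $\mu(t)\to0$ as $t\downarrow0$. Also $\mu\le2K$.

\begin{lemma}\label{lm:basic}
Let $x,y\in X$, $t=\|y-x\|$ and $\eps\in[0,\infty]$.
\begin{enumerate}
\item[(a)] $r_\eps(y,x)$ is nonincreasing in $\eps$. Both $|\cL(y)-\cL(x)|$ and $|r_\eps(y,x)-\cL(x)|$ are at most $2HKt$.
\item[(b)] $0\le r_\eps(y,x)-\cL(y)\le Ht\,\big[\mu(t)+2K\one\{2Kt>\eps\}\big]$.
\item[(c)] If $f$ and $g$ are affine on $\B(x,t)$, then $r_\eps(y,x)=\cL(y)$.
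\end{enumerate}
\end{lemma}

\begin{proof}
The functions $g_x^\eps$ and $g$ are $K$-Lipschitz on $X$ and agree at $x$. Moreover $g_x^\eps$ increases with $\eps$, and $g_x^\eps\le g$ by convexity. The same holds for $f$. Hence the arguments of $h^\uparrow$ and $h^\downarrow$ lie within $2Kt$ of $m(x)$. Together with the monotonicity of $h^\uparrow$ and $h^\downarrow$, this gives (a) and the lower bound in (b).

We always have $g(y)-g_x^\eps(y)\le2Kt$. If $2Kt\le\eps$ and $g_j(y)=g(y)$, then $g_j(x)\ge g(x)-2Kt$. So $j\in\cA_{g;\eps}(x)$, and $g(y)-g_x^\eps(y)\le t\mu(t)$. The same estimates for $f$ complete (b).

For (c) we may assume $t>0$. A piece that is maximal at $x$ touches $g$ from below at the center of the ball, so its linearization equals $g$ on the ball. The same applies to $f$.
\end{proof}

By (a) and (b), the sets $\cS_N(\eps)$ decrease with $\eps$ and contain all global minimizers of $\cM_N$. The loss is directionally differentiable. By (a) and dominated convergence, $\cM$ is Lipschitz on $X$ and $\cM'(x;y-x)$ exists for $x,y\in X$. Define the \emph{slope}, the set of population d-stationary points, and the worst error by
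\[
s(x)\triangleq\sup_{y\in X\setminus\{x\}}\frac{[-\cM'(x;y-x)]_+}{\|y-x\|},\qquad
\cD\triangleq\{x\in X:s(x)=0\},\qquad
\Delta_N(\eps)\triangleq\sup_{x\in\cS_N(\eps)}\dist(x,\cD).
\]

In all our counterexamples $h^\uparrow(t)=t_+$, $h^\downarrow=0$ and $m\ge0$ on $X$. Then $H\le1$ and
\begin{equation}\label{eq:conv}
\cL=m\ \text{ on }X,\qquad r_\eps(y,x)\ge f(y)-g_x^\eps(y).
\end{equation}
A sum of absolute values is represented as the maximum over all choices of signs, with repeated pieces allowed. A \emph{random sign} is uniform on $\{-1,1\}$.

\section{Consistency of Strong D-stationary Solutions}

We begin with the relation between the two population notions.

\begin{lemma}\label{lm:pop}
$\cS(\eps)\subseteq\cD$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $x\in\cS(\eps)$, $y\in X$ and $t=\|y-x\|$. By Lemma~\ref{lm:basic}(b),
\[
\cM(y)-\cM(x)\ge-t\,\E\big[H\mu(t)+2HK\one\{2Kt>\eps\}\big].
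\]
The integrand is at most $4HK$ and tends to zero with $t$. So the right side is $o(t)$.
\end{proof}

The function $r_\eps$ is discontinuous in its second argument. In \cite{QCLP} this is handled by an inclusion between index sets that is uniform in $\omega$, and that is why bounded Lipschitz constants are needed there. We average over the tolerance instead.

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:one}, the following holds with probability one, simultaneously for all $\eps>0$. If $N_k\to\infty$, $x^k\in\cS_{N_k}(\eps)$ and $x^k\to x$, then $x\in\cS(\eps')$ for every $\eps'<\eps$. In particular $x\in\cD$, and
\[
\lim_{N\to\infty}\ \sup_{x\in\cS_N(\eps)}\dist(x,\cD)=0 .
\]
\end{theorem}

\begin{proof}
For rationals $0<a<b$ let
\[
\bar r(y,x)\triangleq\frac1{b-a}\int_a^b r_u(y,x)\,du .
\]
Fix $\omega$ and $x$. If $u$ is not one of the finitely many numbers $f(x)-f_j(x)$ and $g(x)-g_j(x)$, then $\cA_{f;u}$ and $\cA_{g;u}$ are constant near $x$, so $r_u$ is continuous at $(y,x)$ for every $y$. Also $|r_u|\le|\cL(x^0)|+4HKD$. By bounded convergence, $\bar r$ is continuous on $X\times X$, and it has an integrable envelope.

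The uniform law of large numbers for dominated continuous functions on a compact set \cite[Theorem 7.48]{SDR} now shows that $P\bar r$ is continuous and that $P_N\bar r\to P\bar r$ uniformly, almost surely. Fix an outcome for which this holds for all rational $a<b$. Since $\bar r(x,x)=\cL(x)$, also $\cM_N\to\cM$ uniformly.

Given $\eps'<\eps$, choose $\eps'<a<b<\eps$, so that $r_\eps\le\bar r\le r_{\eps'}$. For every $y\in X$ we have $\cM_{N_k}(x^k)\le P_{N_k}\bar r(y,x^k)$. In the limit,
\[
\cM(x)\le P\bar r(y,x)\le R_{\eps'}(y,x).
\]
Thus $x\in\cS(\eps')$. The last two claims follow from Lemma~\ref{lm:pop} and the compactness of $X$.
\end{proof}

The next result shows that both hypotheses are sharp.

\begin{proposition}\label{pr:sharp}
There are problems with $p=1$, affine pieces, a bounded loss and $H\le1$ that have the following properties.
\begin{enumerate}
\item[(a)] Given $\eps>0$ and any random variable $\Lambda\ge1$ with $\E\Lambda=\infty$, one can have $K\le1+\Lambda$ and $\limsup\Delta_N(\eps)\ge1/2$ almost surely.
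\item[(b)] Given any sequence with $\liminf\eps_N=0$, one can have $K\le1$ and $\limsup\Delta_N(\eps_N)\ge1$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $a=2\eps$ and $X=[0,1]$. Let $U$ be uniform on $[-a,1+a]$ and independent of $\Lambda$, and put
\[
f(x)=x+\Lambda|x-U|,\qquad g(x)=\max\{0,\ \Lambda(x-U)-a,\ \Lambda(U-x)-a\}.
\]
Then $\cL(x)=x+\min\{\Lambda|x-U|,a\}$. So $\cM(x)-x$ is constant on $X$, and $\cD=\{0\}$.

If $\Lambda|x-U|>2a$, only the maximal piece of $g$ is $\eps$-active, and \eqref{eq:conv} gives $r_\eps(y,x)-\cL(x)\ge y-x$. If $x=U$, only the zero piece is $\eps$-active, and $r_\eps(y,x)-\cL(x)\ge(\Lambda-1)|y-x|$. In every case $r_\eps(y,x)-\cL(x)\ge\cL(y)-\cL(x)\ge-(1+\Lambda)|y-x|$. Hence a point $U^N\in X$ belongs to $\cS_N(\eps)$ whenever
\[
\Lambda^N\ge N+Q_N(U^N),\qquad\text{where}\quad Q_N(x)\triangleq\sum_{n<N}\Lambda^n\one\{\Lambda^n|x-U^n|\le2a\}.
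\]
Since $\int Q_N(x)\,dx\le4aN$, we have $Q_N\le16aN$ on a subset of $[1/2,1]$ of measure at least $1/4$. Given the first $N-1$ samples, the probability that $U^N$ is in this subset and $\Lambda^N\ge(16a+1)N$ is therefore at least $\IP(\Lambda\ge(16a+1)N)/(4+8a)$. These numbers have infinite sum. By the conditional Borel--Cantelli lemma, the event occurs infinitely often almost surely.

(b) Choose $N_1<N_2<\cdots$ with $\eps_{N_k}<2^{-k}$. Let $U=2^{-k}$ with probability $2^{-k-1}/N_k$ for $k\ge1$, and let $U=1$ otherwise. On $X=[-1,1]$ take $f(x)=1+\max\{0,-U-x\}$ and $g(x)=\max\{0,x\}$. The right derivative of $\cM$ is negative on $[-1,1)$, so $\cD=\{1\}$.

We have $\IP(\min_{n\le N_k}U^n\le2^{-k})\le2^{-k}$. So almost surely, for all large $k$, each of the first $N_k$ losses equals $1$ at $x=-2^{-k}$. Only the zero piece of $g$ is $\eps_{N_k}$-active there. Thus $r_{\eps_{N_k}}(y,x)\ge1$ for all $y$, and $x\in\cS_{N_k}(\eps_{N_k})$.
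\end{proof}

\section{Convergence Rate of the Stationary Points}

In the last example the slope is arbitrarily small at points far from $\cD$. An error bound excludes this and allows the tolerance to shrink. In this section we assume the following.

\begin{assumption}\label{as:two}
The gradients of the pieces are $B(\omega)$-Lipschitz on $X$, and $F\triangleq2H(K+B)$ is square integrable.
\end{assumption}

\subsection{Upper bounds}

For $a\in X$, $d>0$ and $0<\rho\le1$, define
\[
Z_N(a,d,\rho)\triangleq\sup\Big\{\rho^{-1}\big|(P_N-P)(\cL(y)-\cL(x))\big|:\ x,y\in X,\ \|x-a\|\le d,\ \|y-x\|\le\rho\Big\}.
\]
A direct covering of the parameters would bound $Z_N$ in terms of $\log(d/\rho)$. The next lemma replaces $d/\rho$ by $d^2/\rho$, because the pieces are affine up to an error of order $\rho$ on balls of radius $\sqrt\rho$. At the statistical scale $d=N^{-1/2}$, this is what produces the threshold $1/N$.

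We use two results from \cite[Theorems 2.6.7 and 2.14.1]{VW}. For a class $\cF$ with envelope $F$, let $\mathsf N(\eta,\cF,Q)$ be its covering number in $L^2(Q)$ at radius $\eta\|F\|_{L^2(Q)}$. First, if the subgraphs of $\cF$ have VC dimension at most $v$, then $\mathsf N(\eta,\cF,Q)\le C_v\eta^{-2v}$ for all $Q$ and $0<\eta<1$. Second, for a class that is continuously indexed by a compact set,
\begin{equation}\label{eq:maximal}
\E\sup_{\varphi\in\cF}|(P_N-P)\varphi|\le\frac{C\|F\|_{L^2(P)}}{\sqrt N}\ \sup_{Q\text{ discrete}}\int_0^1\sqrt{1+\log\mathsf N(\eta,\cF,Q)}\,d\eta .
\end{equation}

\begin{lemma}\label{lm:entropy}
There is a constant $C$, independent of $a,d,\rho$ and $N$, such that
\[
\E Z_N(a,d,\rho)\le C\sqrt{\frac{\log(e+d^2/\rho)}N}.
\]
If the pieces are affine, the logarithm can be omitted.
\end{lemma}

\begin{proof}
Let $\cF$ be the class of quotients $(\cL(y)-\cL(x))/\rho$ in the definition of $Z_N$. It has envelope $F$. Fix $0<\eta<1$ and a discrete law $Q$. Choose a $\sqrt{\eta\rho}$-net inside $X\cap\B(a,d+\rho)$ with at most $(3+2d/\sqrt\rho)^p\eta^{-p/2}$ points.

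For a net point $c$, let $m_c\triangleq f_c^\infty-g_c^\infty$. This function maps $X$ into $\cI$, and $|m(x)-m_c(x)|\le B\eta\rho/2$ whenever $\|x-c\|\le\sqrt{\eta\rho}$. Suppose that $x$ and $y$ lie within $\sqrt{\eta\rho}$ of the net points $c$ and $c'$, respectively. Then the corresponding member of $\cF$ differs by at most $HB\eta\le\eta F$ from
\begin{equation}\label{eq:linquot}
\rho^{-1}\big[h(m_{c'}(y))-h(m_c(x))\big].
\end{equation}

On $\cI=[\alpha,\beta]$ we can write
\[
h(t)=\text{const}+H\int|t-\tau|\,\nu_\omega(d\tau)
\]
for a probability measure $\nu_\omega$ on $\cI$. Indeed, if $H>0$, take $\nu_\omega([\alpha,t])=(1+h'_+(t)/H)/2$ for $\alpha\le t<\beta$ and compare right derivatives. If $H=0$, any $\nu_\omega$ will do. Thus \eqref{eq:linquot} is the $\nu_\omega$-average of
\[
G_{x,y}(\omega,\tau)\triangleq H\rho^{-1}\big(|m_{c'}(y)-\tau|-|m_c(x)-\tau|\big).
\]
Since $|m_{c'}(y)-m_c(x)|\le(2K+B\eta)\rho$, we have $|G_{x,y}|\le F$.

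Fix $c$ and $c'$. For a given triple $(\omega,\tau,u)$, whether $u<G_{x,y}(\omega,\tau)$ is decided by the signs of at most $k$ affine functions of $(x,y)$, where $k$ depends only on $k_f$ and $k_g$. For $n$ triples there are $O((nk)^{2p})$ sign patterns. So the subgraphs have VC dimension bounded in terms of $p,k_f,k_g$. Hence the functions $G_{x,y}$ are covered by $C\eta^{-C}$ balls of radius $\eta\|F\|_{L^2(Q)}$ in $L^2(Q(d\omega)\nu_\omega(d\tau))$. Averaging over $\tau$ does not increase $L^2$ distances. Summing over the pairs $(c,c')$, we obtain
\[
\mathsf N(2\eta,\cF,Q)\le C\,(3+2d/\sqrt\rho)^{2p}\,\eta^{-C}.
\]
Now apply \eqref{eq:maximal}. For affine pieces $m_c=m$ for every $c$, so a single pair $(c,c')$ suffices.
\end{proof}

\begin{lemma}\label{lm:slope}
Let $b_N\triangleq P_N[HB\rho+2HK\one\{2K\rho>\eps\}]$. For every $x\in\cS_N(\eps)\cap\B(a,d)$ there is a point $y\in X$ with
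\[
\|y-x\|\le\rho,\qquad s(y)\le2\big(b_N+Z_N(a,d,\rho)\big).
\]
\end{lemma}

\begin{proof}
Put $\eta=b_N+Z_N(a,d,\rho)$. Lemma~\ref{lm:basic}(b) gives $\cM_N\ge\cM_N(x)-\rho b_N$ on $X\cap\B(x,\rho)$. Hence $\cM\ge\cM(x)-\rho\eta$ on this set. If $\eta=0$, take $y=x$. Otherwise let $y$ minimize $\cM+2\eta\|\cdot-x\|$ over the set. Comparison with $x$ gives $\|y-x\|\le\rho/2$. So $y$ is a local minimizer of this function on $X$, and $s(y)\le2\eta$.
\end{proof}

Given tolerances $\eps_N>0$, call radii $\rho_N\in(0,1/N]$ \emph{admissible} if
\[
\E\big[HK\one\{2K\rho_N>\eps_N\}\big]=O(N^{-1/2}).
\]
Such radii always exist, by dominated convergence. If $K\le c_0$, then $\rho_N=\min\{1/N,\eps_N/(2c_0)\}$ is admissible. If $\eps_N$ is constant and $\E K<\infty$, then $\rho_N=1/N$ is admissible by the Cauchy--Schwarz and Markov inequalities.

\begin{theorem}\label{th:rate}
Let Assumptions~\ref{as:one} and \ref{as:two} hold, and let $\rho_N$ be admissible. Suppose that a nonempty set $\cT\subseteq\cD$ and constants $\kappa<\infty$ and $\delta\in(0,\infty]$ satisfy the error bound
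\begin{equation}\label{eq:eb}
\dist(y,\cT)\le\kappa\,s(y)\qquad\text{for all }y\in X\text{ with }\dist(y,\cT)<2\delta .
\end{equation}
Let $e_N$ be the supremum of $\dist(x,\cT)$ over all $x\in\cS_N(\eps_N)$ with $\dist(x,\cT)<\delta$, where $\sup\emptyset=0$. Then:
\begin{enumerate}
\item[(a)] $e_N=O_\IP\big(\sqrt{\log(e/\rho_N)/N}\,\big)$;
\item[(b)] if $\cT$ is finite, $e_N=O_\IP\big(\sqrt{\log(e/(N\rho_N))/N}\,\big)$.
\end{enumerate}
In particular, $e_N=O_\IP(N^{-1/2})$ if $\cT$ is finite, $K$ is bounded and $\liminf N\eps_N>0$.
\end{theorem}

\begin{proof}
Take $N$ so large that $\rho_N<\delta$. Admissibility gives $\E b_N=O(N^{-1/2})$. By Lemma~\ref{lm:slope} and \eqref{eq:eb}, every $x\in\B(a,d)$ that enters the definition of $e_N$ satisfies
\begin{equation}\label{eq:self}
\dist(x,\cT)\le\rho_N+2\kappa\big(b_N+Z_N(a,d,\rho_N)\big).
\end{equation}
Part (a) follows from Lemma~\ref{lm:entropy} with $d=D$.

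For (b), put $\ell_N=\log(e/(N\rho_N))\ge1$ and $d_j=2^j\sqrt{\ell_N/N}$. Since $d_j^2/\rho_N=4^j\ell_Ne^{\ell_N-1}$, Lemma~\ref{lm:entropy} gives $\E Z_N(a,d_j,\rho_N)\le C\sqrt{j+1}\,d_0$. Suppose that one of the points $x$ has $d_{j-1}<\dist(x,\cT)\le d_j$. Applying \eqref{eq:self} at a nearest point $a\in\cT$ yields
\[
d_{j-1}\le\rho_N+2\kappa b_N+2\kappa\sum_{a\in\cT}Z_N(a,d_j,\rho_N).
\]
By Markov's inequality, this has probability at most $C\sqrt{j+1}\,2^{-j}$. Therefore
\[
\IP(e_N>d_i)\le C\sum_{j>i}\sqrt{j+1}\,2^{-j},
\]
which tends to zero as $i\to\infty$, uniformly in $N$.
\end{proof}

For bounded $K$, $\cT=\cD$ and $\delta=\infty$, these are the two rates stated in the introduction.

\subsection{Optimality of the rates}

\begin{theorem}\label{th:ratelow}
There are problems with $p=2$ and bounded $H,K,B$ that satisfy \eqref{eq:eb} with $\cT=\cD$ and $\delta=\infty$, and have the following properties.
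\begin{enumerate}
\item[(a)] For one such problem, $\IP\big(\Delta_N(\infty)\ge\frac14\sqrt{(\log N)/N}\,\big)\to1$.
\item[(b)] Suppose that $\ell_N\triangleq\log(1/(N\eps_N))$ satisfies $\ell_N\to\infty$ and $\ell_N=o(N)$ along a subsequence. Then for some such problem with $|\cD|=3$, along a further subsequence,
\[
\IP\big(\Delta_N(\eps_N)\ge\tfrac14\sqrt{\ell_N/N}\,\big)\ge0.15 .
\]
\end{enumerate}
\end{theorem}

Part (a) applies to every tolerance, because $\cS_N(\infty)\subseteq\cS_N(\eps)$. Also $\log(N+1/\eps_N)$ is comparable to $\log N+(\ell_N)_+$. So neither logarithm in Theorem~\ref{th:rate} can be improved in the range where the bounds tend to zero. Applying (b) to $\max\{\eps_N,N^{-2}\}$ shows that the root-$N$ rate fails for some problem with finite $\cD$ whenever $\liminf N\eps_N=0$.

\begin{proof}
\emph{A binomial estimate.} Let $S$ be the mean of $N$ independent random signs. Stirling's formula gives $\IP(S=u)\ge(2N)^{-1/2}e^{-Nu^2}$ for each possible value $u$, and these values are $2/N$ apart. Suppose that $\ell\to\infty$ and $\ell=o(N)$, and put $d=\frac14\sqrt{\ell/N}$. For large $N$,
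\[
\IP\big(d\le S\le d+N^{-1/2}\big)\ge\tfrac16\exp\big(-(\sqrt\ell/4+1)^2\big).
\]
Since $1/16<1/10$, we conclude:
\begin{equation}\label{eq:hit}
\text{with probability tending to $1$, one of $\lfloor e^{\ell/10}\rfloor$ independent copies of $S$ lies in $[d,d+N^{-1/2}]$.}
\end{equation}

\emph{The construction.} Let $J_1,J_2,\ldots\subset[0,1]$ be intervals with disjoint interiors, midpoints $c_i$ and lengths $w_i$. Let $\sigma,\sigma',\sigma_1,\sigma_2,\ldots$ be independent random signs, and put
\[
\phi(t)=\sum_i\sigma_iw_i^2\Big(1-4\frac{(t-c_i)^2}{w_i^2}\Big)_+^2 .
\]
Then $\phi$ is $C^1$, $\phi'$ is $32$-Lipschitz, $\phi(c_i)=\sigma_iw_i^2$ and $\phi'(c_i)=0$. Let $X=[-1,1]^2$, let $\beta\in\{0,1\}$, and let $q(x)$ be $x_2^2/2$ or $x_1x_2$. Define
\begin{align*}
f(x)&=18\|x\|^2+\one\{\sigma=1\}|x_2-\phi(x_1)|+\beta\one\{\sigma'=1\}|x_2|+4+q(x),\\
g(x)&=18\|x\|^2+\one\{\sigma=-1\}|x_2-\phi(x_1)|+\beta\one\{\sigma'=-1\}|x_2| .
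\end{align*}
All pieces are convex, $K$ and $B$ are bounded, $m\ge0$ on $X$, and $\cM=4+q$.

Let $x\in X$ have $x_1=c_i$. We have $|\phi(y_1)-\sigma_iw_i^2|\le16\|y-x\|^2$, and $q(y)$ is at least its linearization at $x$ minus $\frac12\|y-x\|^2$. Linearizing $18\|\cdot\|^2$ in $g$ gains $18\|y-x\|^2$. So \eqref{eq:conv} gives, for every $\eps$,
\begin{equation}\label{eq:gadget}
r_\eps(y,x)\ge4+q(x)+\nabla q(x)^\top(y-x)+\sigma|y_2-\sigma_iw_i^2|+\beta\sigma'|y_2|+\|y-x\|^2 .
\end{equation}
At $y=x$ the right side equals $\cL(x)$. The variables $S_0=P_N\sigma$, $S'=P_N\sigma'$ and $S_i=P_N(\sigma\sigma_i)$, $i\ge1$, are independent copies of $S$.

\emph{Proof of (a).} Take $q=x_2^2/2$, $\beta=0$ and $J_i=[1/(i+1),1/i]$. Then $s(x)=|x_2|=\dist(x,\cD)$. For $i\le N^{1/10}$ we have $w_i^2\ge N^{-2/5}/4$. By Hoeffding's inequality, with probability tending to one, $|S_0|$ and $|S_i|$ are at most $w_i^2/3$ for all these $i$.

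On this event let $x=(c_i,S_i)$. By \eqref{eq:gadget},
\[
R_{N;\infty}(y,x)-\cM_N(x)\ge\Psi(y_2)-\Psi(S_i)+(y_2-S_i)^2,\qquad
\Psi(t)\triangleq S_it+P_N\big[\sigma|t-\sigma_iw_i^2|\big].
\]
The function $\Psi$ is constant on $[-w_i^2,w_i^2]$, and its slopes outside this interval are $S_i\pm S_0$. So it is $(2w_i^2/3)$-Lipschitz. For $y_2$ outside the interval we have $|y_2-S_i|\ge2w_i^2/3$. Hence the right side is always nonnegative, and $x\in\cS_N(\infty)$. Apply \eqref{eq:hit} with $\ell=\log N$.

\emph{Proof of (b).} Take $q=x_1x_2$ and $\beta=1$. In the interior of $X$ we have $s(x)=\|x\|$. On the boundary $s\ge1$, except at the minimizers $\pm(1,-1)$. So $|\cD|=3$ and \eqref{eq:eb} holds.

Put $d_N=\frac14\sqrt{\ell_N/N}$. Thin the subsequence so that the intervals $[d_N,d_N+N^{-1/2}]$ are disjoint and contained in $(0,1)$. Place in each of them $\lfloor e^{\ell_N/2}\rfloor$ intervals $J_i$ of length $\sqrt{\eps_N}$.

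Consider $x=(c_i,0)$ for one of the intervals belonging to $N$. The two branches of $|x_2-\phi(x_1)|$ differ at $x$ by $2w_i^2>\eps_N$. So when $\sigma=-1$, only the larger branch enters $g_x^{\eps_N}$. When $\sigma=1$, we may bound $f$ from below by that branch. In both cases \eqref{eq:gadget} remains true for $\eps=\eps_N$ with $|y_2-\sigma_iw_i^2|$ replaced by $w_i^2-\sigma_iy_2$. Since $\nabla q(x)=(0,c_i)$,
\[
R_{N;\eps_N}(y,x)-\cM_N(x)\ge(c_i-S_i)y_2+S'|y_2| .
\]
By \eqref{eq:hit}, with probability tending to one some such $i$ has $|c_i-S_i|\le N^{-1/2}$. By the central limit theorem, $\IP(S'\ge N^{-1/2})\to0.158\ldots$. On both events $x\in\cS_N(\eps_N)$ and $\dist(x,\cD)=c_i\ge d_N$.
\end{proof}

\section{Exclusion of Strict Saddle Points}

In this section the pieces are affine. For fixed $\eps$ and bounded $K$, limits of $\eps$-strong points are then population local minimizers \cite[Corollary 6.3]{QCLP}. We ask how small $\eps_N$ can be if the limits are to satisfy the second-order necessary condition. Some restriction on the pieces is needed: for $f=2$, $g=x^2$ and $X=[-1,1]$, the maximizer $0$ lies in $\cS_N(\infty)$.

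We call an interior point $x^*\in\cD$ of $X$ a \emph{strict saddle point} if $\cM$ is $C^2$ near $x^*$ and $\nabla^2\cM(x^*)$ has a negative eigenvalue. The following condition says that the kinks of the loss do not concentrate near $x^*$.

\begin{assumption}[margin condition at $x^*$]\label{as:margin}
There are a random closed set $\Gamma$, a random variable $V\ge\max\{K,HK\}$, constants $\lambda,C_0>0$ and a neighborhood $\cU\subset X$ of $x^*$ such that:
\begin{enumerate}
\item[(i)] on every ball in $X$ that misses $\Gamma$, the functions $f$ and $g$ are affine and $\cL$ has a $V$-Lipschitz gradient;
\item[(ii)] $\E e^{\lambda V}<\infty$, and $\E\big[e^{\lambda V}\one\{\dist(x,\Gamma)\le t\}\big]\le C_0t$ for all $x\in\cU$ and $t>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:saddle}
Let the pieces be affine, and let $x^*$ be a strict saddle point. There is a neighborhood $\cU_0$ of $x^*$ with the following properties.
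\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:margin} there is a constant $A$ such that, almost surely, $\cS_N(A(\log N)/N)\cap\cU_0=\emptyset$ for all large $N$.
\item[(b)] If instead $K$ is bounded, $\E H^2<\infty$ and $\sqrt N\eps_N\to\infty$, then $\IP(\cS_N(\eps_N)\cap\cU_0=\emptyset)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a unit vector $u$ and constants $\gamma>0$ and $0<\delta\le1$ such that $\B(x^*,2\delta)\subset X$ and $u^\top\nabla^2\cM\,u\le-\gamma$ on this ball. In case (a), require also that the ball lie in $\cU$. Let $\cU_0=\B(x^*,\delta)$. For $x\in\cU_0$ and $0<\rho\le\delta$, put
\[
Q_x\triangleq\cL(x+\rho u)+\cL(x-\rho u)-2\cL(x),\qquad\text{so that}\quad\E Q_x\le-\gamma\rho^2 .
\]

(a) Fix $T>0$ with $8C_0\sup_{v>T}ve^{-\lambda v}\le\gamma/2$. Let $\rho=A_1(\log N)/N$, with $A_1$ chosen below, and let $\eps=2T\rho$. For $a\in\cU_0$ define
\[
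\chi_a\triangleq\one\{\dist(a,\Gamma)\le2\rho\},\qquad Y_a\triangleq Q_a/\rho+4V\one\{V>T\}\chi_a .
\]
For large $N$, the ball $\cU_0$ contains a $\rho^3$-net with at most $N^{3p}$ points.

Suppose that $x\in\cS_N(\eps)\cap\cU_0$, and let $a$ be a net point within $\rho^3$ of $x$. If $\chi_a=0$, then $\B(x,\rho)$ misses $\Gamma$. So Lemma~\ref{lm:basic}(b) and (c) give
\[
r_\eps(x\pm\rho u,x)\le\cL(x\pm\rho u)+2\rho V\one\{V>T\}\chi_a .
\]
Add the stationarity inequalities for $y=x+\rho u$ and $y=x-\rho u$, and use $|Q_x-Q_a|\le8V\rho^3$. This yields
\begin{equation}\label{eq:Y}
P_NY_a\ge-8\rho^2P_NV .
\end{equation}

On the other hand, $\E Y_a\le-\gamma\rho/2$ by the choice of $T$. We have $|Y_a|\le8V$ if $\chi_a=1$, and $|Y_a|\le\rho V$ if $\chi_a=0$. By (ii), there is therefore a constant $C_1$, independent of $a$ and $\rho$, such that $\E[Y_a^2e^{\theta|Y_a|}]\le C_1\rho$ for $0<\theta\le\lambda/16$. With $\theta=\min\{\lambda/16,\gamma/(2C_1)\}$,
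\[
\E e^{\theta Y_a}\le1-\tfrac12\theta\gamma\rho+\tfrac12\theta^2C_1\rho\le e^{-\theta\gamma\rho/4}.
\]
Markov's inequality gives
\[
\IP(P_NY_a\ge-\gamma\rho/8)\le e^{-N\theta\gamma\rho/8}=N^{-A_1\theta\gamma/8}.
\]
Take $A_1=8(3p+2)/(\theta\gamma)$. By the Borel--Cantelli lemma, almost surely $P_NY_a<-\gamma\rho/8$ at all net points for all large $N$. Since $P_NV\to\E V$ and $\rho\to0$, this contradicts \eqref{eq:Y}. So (a) holds with $A=2TA_1$.

(b) Let $K\le c_0$ and $\rho=\min\{\delta,\eps_N/(2c_0)\}$. Then $r_{\eps_N}(x\pm\rho u,x)=\cL(x\pm\rho u)$ by Lemma~\ref{lm:basic}(b). A point $x\in\cS_N(\eps_N)\cap\cU_0$ thus forces
\[
0\le P_NQ_x\le-\gamma\rho^2+2\rho Z_N(x^*,\delta,\rho).
\]
By the affine case of Lemma~\ref{lm:entropy}, this has probability $O(1/(\rho\sqrt N))$, which tends to zero.
\end{proof}

Both thresholds are sharp. To see this for the first one, we let an auxiliary coordinate offer polynomially many different empirical tilts. One of them moves the empirical critical point into an unusually long gap between kinks.

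\begin{theorem}\label{th:saddlelow}
Let $A>0$. There are problems with affine pieces, bounded $H$ and $K$, and a strict saddle point at the origin, that have the following properties.
\begin{enumerate}
\item[(a)] For one of them, Assumption~\ref{as:margin} holds, and almost surely there are points $x^N\in\cS_N(A(\log N)/N)$ with $x^N\to0$.
\item[(b)] For another, $\liminf_N\IP\big(0\in\cS_N(A/\sqrt N)\big)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be uniform on $[-1,1]$, and let $\sigma$ be an independent random sign.

(a) Multiplying $f$ and $g$ by a constant rescales the tolerance, so it suffices to treat $A=1/11$. Let $W$ be independent of $(U,\sigma)$ and uniform on $\bigcup_{i\ge1}[\frac1{2i},\frac1{2i-1}]$. On $X=[-1,1]^2$ put
\[
f(x)=4+\tfrac12|x_2-W+\sigma x_1|,\qquad g(x)=|x_1-U|+\tfrac12|x_2-W-\sigma x_1| .
\]
Then $m\ge1$ on $X$ and $\cM(x)=4-(1+x_1^2)/2$. Since $U$ and $W$ have bounded densities, Assumption~\ref{as:margin} holds with a constant $V$ and $\Gamma=\{x_1=U\}\cup\{x_2\pm x_1=W\}$.

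Let $J=\lfloor N^{1/5}\rfloor$, and let $c_i$ be the midpoint of $(\frac1{2i+1},\frac1{2i})$. For $J\le i\le2J$ we have $|c_i-W|\ge N^{-2/5}/48$. Put
\[
T_i\triangleq\sum_{n\le N}\sigma^n\sgn(c_i-W^n),\qquad k_i\triangleq(N+T_i)/2\in\mathbb Z .
\]
Near any point $(x_1,c_i)$ with $|x_1|<N^{-2/5}/48$,
\[
N\cM_N(x)=4N+T_ix_1-\sum_{n\le N}|x_1-U^n| .
\]
This expression is constant for $x_1$ in the spacing $(U_{(k_i)},U_{(k_i+1)})$ between consecutive order statistics. We now list three events. The probabilities that they fail are summable in $N$.

\emph{The spacings are near the origin.} By the Hoeffding and Dvoretzky--Kiefer--Wolfowitz inequalities, $|T_i|\le N^{0.52}$ for all $J\le i\le2J$, and the empirical distribution function of $U$ is uniformly within $N^{-0.48}$ of the true one. Then $0<k_i<N$, and all the spacings above lie in $\{|x_1|\le3N^{-0.48}\}$.

\emph{At least $J/2$ of the $k_i$ are distinct.} For $J<i\le2J$, the increment $T_i-T_{i-1}$ is $-2$ times the sum of the signs $\sigma^n$ with $W^n\in[\frac1{2i},\frac1{2i-1}]$. The number of these signs has mean at least $N^{3/5}/16$. By the Chernoff bound we may assume that it is at least $N^{3/5}/36$ for every such $i$. Given the $W^n$, the increments are then independent, and their atoms have mass at most $6N^{-3/10}$. Given also the earlier increments, $T_i$ therefore repeats one of $T_J,\ldots,T_{i-1}$ with probability at most $6N^{-1/10}$. For large $N$, the probability of $J/2$ or more repetitions is at most $2^J(6N^{-1/10})^{J/2}$.

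\emph{One of the spacings has length at least $(\log N)/(10N)$.} The $k_i$ are independent of the $U^n$. The spacings are jointly distributed as $2E_k/\sum_{l=0}^NE_l$, with independent standard exponential variables $E_l$. The sum is at most $2N$, except with exponentially small probability. The probability that at least $J/2$ prescribed variables $E_k$ are all below $(\log N)/10$ is at most $\exp(-N^{-1/10}J/2)$.

Almost surely, all three events occur for all large $N$. Let $x^N=(x_1,c_i)$, where $x_1$ is the midpoint of the long spacing. Then $x^N\to0$. For every $n\le N$, both $2|x_1-U^n|$ and $|c_i-W^n-\sigma^nx_1|$ exceed $\eps=(\log N)/(11N)$. So each sample has exactly one $\eps$-active piece of $g$ at $x^N$. It follows that $R_{N;\eps}(\cdot,x^N)$ is convex and agrees with $\cM_N$ near $x^N$, where $\cM_N$ is constant. Hence $x^N\in\cS_N(\eps)$.

(b) On $X=[-1,1]$ take $f=3+\one\{\sigma=1\}|x|$ and $g=|x-U|+\one\{\sigma=-1\}|x|$. Then $\cM=3-(1+x^2)/2$. If $2|U|>\eps$, only one branch of $|x-U|$ is $\eps$-active at $0$. In any case $|y-U|\le|U|-y\sgn U+2|y|$. So \eqref{eq:conv} gives
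\[
R_{N;\eps}(y,0)-\cM_N(0)\ge|y|\,\big(P_N\sigma-|P_N\sgn U|-2P_N\one\{2|U|\le\eps\}\big).
\]
For $\eps=A/\sqrt N$, the bracket multiplied by $\sqrt N$ converges in law to $G_1-|G_2|-A$, where $G_1$ and $G_2$ are independent standard normal variables. This limit is positive with positive probability.
\end{proof}

\begin{remark}
Membership in $\cS_N(\eps)$ is tested by one convex program for each element of $\prod_{n\le N}\cA_{f;\eps}(x;\omega^n)\times\cA_{g;\eps}(x;\omega^n)$; see \cite[Remark 4.5]{QCLP}. Let $\pi(x,t)$ be the probability that $f$ or $g$ has more than one $t$-active piece at $x$. For fixed $\eps$ with $\pi(x,\eps)>0$, the product has exponentially many elements.

Suppose instead that $\eps=A(\log N)/N$, that $\E K<\infty$, and that $\pi(x,t)\le Ct$ for all $t>0$ and all $x$ in a set $X_0\subset X$. Almost surely $\max_{n\le N}K(\omega^n)\le N$ for large $N$. A piece that is $\eps$-active at $x\in X_0$ is then $(\eps+2/N)$-active at the nearest point of an $N^{-2}$-net of $X_0$. Chernoff's bound on this net shows that, almost surely, only $O(\log N)$ samples contribute more than one pair, uniformly on $X_0$. So the product has $N^{O(1)}$ elements, with an exponent that depends on the problem.
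\end{remark}

\section{Application: Phase Retrieval with Gaussian Measurements}

Let $p\ge2$ and $\bar x\ne0$, and let $\xi$ be standard Gaussian in $\R^p$. We observe $z=|\bar x^\top\xi|+\zeta$, where the noise $\zeta$ is centered, sub-Gaussian and independent of $\xi$. The amplitude loss $\cL(x)=(z-|x^\top\xi|)^2$ has the form \eqref{eq:loss} with
\[
f=\max\{x^\top\xi,-x^\top\xi\},\qquad g=0,\qquad h^\uparrow(t)=(t-z)_+^2,\qquad h^\downarrow(t)=(z-t)_+^2 .
\]
In the next theorem, $\cS_N$ refers to the unconstrained problem on $\R^p$.

\begin{theorem}\label{th:phase}
There is a constant $A$, depending only on $p$, $\|\bar x\|$ and the law of $\zeta$, such that $\eps_N\ge A(\log N)/N$ implies
\[
\sup_{x\in\cS_N(\eps_N)}\dist\big(x,\{\bar x,-\bar x\}\big)=O_\IP(N^{-1/2}).
\]
\end{theorem}

\begin{proof}
By scaling and monotonicity, we may assume that $\|\bar x\|=1$ and $\eps_N=A(\log N)/N$.

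Lemma~\ref{lm:pop}, applied to the empirical measure on a ball around $x$, shows that every $x\in\cS_N(\eps_N)$ is d-stationary for $\cM_N$. Differentiating $t\mapsto\cM_N(tx)$ at $t=1$ gives $P_N(x^\top\xi)^2=P_N[z|x^\top\xi|]$, and hence $P_N(x^\top\xi)^2\le P_Nz^2$. With probability tending to one, all these points therefore lie in a fixed ball $X$ centered at $0$, of radius at least $2$. They remain $\eps_N$-strong for the problem restricted to $X$.

On $X$ we have $K=\|\xi\|$, $B=0$ and $H\le C(\|\xi\|+|\zeta|)$. So Assumptions~\ref{as:one} and \ref{as:two} hold. The Gaussian tail of $K$ makes $\rho_N=1/N$ admissible.

Put $t=\bar x^\top x$ and $v=\|x-t\bar x\|$. The formula for the expected absolute product of two Gaussian variables gives, for $x\ne0$,
\[
\cM(x)=\|x\|^2+1+\E\zeta^2-\frac4\pi\psi(x),\qquad\psi(x)\triangleq v+t\arcsin\frac t{\|x\|},
\]
and therefore
\[
\nabla\cM(x)=2\Big(1-\frac{2v}{\pi\|x\|^2}\Big)x-\frac4\pi\arcsin\Big(\frac t{\|x\|}\Big)\bar x .
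\]
As in \cite[Proposition 8.2]{QCLP}, the gradient vanishes exactly at $\pm\bar x$ and on the sphere $\cD'=\{t=0,\ v=2/\pi\}$.

The function $\psi$ is positively homogeneous and takes values in $[1,\pi/2]$ on the unit sphere. Radial differentiation thus gives $s\ge1/2$ on $\B(0,1/4)$ and $s\ge2$ on the boundary of $X$. Elsewhere $s=\|\nabla\cM\|$ is continuous. So $s$ is bounded away from zero outside any neighborhood of $\{\pm\bar x\}\cup\cD'$. By Lemmas~\ref{lm:entropy} and \ref{lm:slope} with $d=D$, any such neighborhood contains $\cS_N(\eps_N)$ with probability tending to one.

Near $\cD'$ the function $\cM$ is smooth, and on $\cD'$ we have $\bar x^\top\nabla^2\cM\,\bar x=-2$. Assumption~\ref{as:margin} holds at each point of $\cD'$ with
\[
\Gamma=\xi^\perp,\qquad V=C(1+\|\xi\|+|\zeta|)\|\xi\|.
\]
Indeed, $V$ has an exponential moment. Also $\dist(x,\Gamma)=|x^\top\xi|/\|\xi\|$ is independent of $V$, and it is at most $u$ with probability at most $Cu/\|x\|$. Cover $\cD'$ by finitely many of the neighborhoods in Theorem~\ref{th:saddle}(a), and let $A$ be the largest of their constants. Then $\cS_N(\eps_N)$ eventually avoids a neighborhood of $\cD'$.

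Finally, expanding the gradient formula gives $\nabla\cM(x)=2(x\mp\bar x)+O(\|x\mp\bar x\|^2)$ near $\pm\bar x$. So \eqref{eq:eb} holds with $\cT=\{\pm\bar x\}$, $\kappa=1$ and a small $\delta$. Theorem~\ref{th:rate}(b) completes the proof.
\end{proof}

\section{Concluding Remarks}

The tolerance plays three roles, at three different scales. A fixed tolerance and one finite moment give consistency for every problem of the form \eqref{eq:loss}. Under an error bound, a tolerance of order $1/N$ gives the root-$N$ rate at isolated stationary points of uniformly Lipschitz models. Under a margin condition, a tolerance of order $(\log N)/N$ removes the strict saddle points of piecewise affine models.

The lower bounds are worst-case statements over these classes, in fixed dimension. We have not shown that $(\log N)/N$ is necessary for phase retrieval itself. It also remains open to find the sharp dependence on $p$, and the thresholds for margin conditions intermediate between the two cases of Theorem~\ref{th:saddle}.

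\end{document}
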